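\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fn{{\mathfrak n}}
\def\Eb{\overline{E}}
\def\tw#1{\langle #1\rangle}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
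\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Stringy Hodge numbers and reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Batyrev's theorem on the stringy $E$-function to Hodge numbers modulo $p$, in mixed and in positive characteristic. These numbers are invisible to point counting. For log-terminal local complete intersections, we show that the resulting function is the same on all polarized log resolutions whose strata have good reduction. For arbitrary log-terminal varieties, this holds for those resolutions which also make the Jacobian ideal invertible. No common resolution is needed. The proof compares two filtrations of one jet scheme, and it applies to every additive invariant of finite length of the integral Chow motives of the strata.
\end{abstract}

\maketitle

\section{Introduction}

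Let $K$ be a perfect field. Let $\O$ be either $K$ itself or a discrete valuation ring with fraction field $K$, and assume that its residue field $\kappa$ is perfect. The case we have most in mind is the ring of integers of a $p$-adic field. A smooth projective $K$-scheme $T$ has {\it good reduction} if it has a smooth projective model over $\O$. Writing $\overline T$ for the special fiber, we put
$$ \Eb(T;u,v):=\sum_{a,b}(-1)^{a+b}\dim_\kappa H^b(\overline T,\Omega^a)\,u^av^b. $$
This does not depend on the model (Example \ref{Hodge}). If $\O=K$, good reduction is no condition and $\overline T=T$.

Let $X$ be a normal projective variety over $K$ with log-terminal singularities. By a {\it log resolution} we mean a birational morphism $\rho\colon Y\to X$ from a smooth projective variety such that $\Exc(\rho)=\bigcup_{i\in I}D_i$ is a simple normal crossing divisor. Write $K_Y=\rho^*K_X+\sum a_iD_i$, so that $a_i>-1$. For $J\subset I$ let $D_J:=\bigcap_{j\in J}D_j$, with $D_\emptyset=Y$. We call $\rho$ {\it good} if each of these {\it strata} has good reduction. No compatibility between their models is required. For good $\rho$ we put
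$$ \Eb_{st}(X;u,v)_\rho:=\sum_{J\subset I}\Eb(D_J;u,v)\prod_{j\in J}\left(\frac{uv-1}{(uv)^{a_j+1}-1}-1\right). $$
For $\O=K=\C$ this is Batyrev's stringy $E$-function, written in terms of closed strata.

We call $\rho$ {\it polarized} if $-A$ is $\rho$-ample for some effective exceptional divisor $A$. This holds if $\rho$ is a composite of blow-ups with centers over $\rho(\Exc(\rho))$. It holds for every $\rho$ if $X$ is $\Q$-factorial (\cite{KM}, Lemma 2.62).

\begin{thm}\label{Main}
Let $\rho\colon Y\to X$ and $\rho'\colon Y'\to X$ be good log resolutions. Then
$$ \Eb_{st}(X;u,v)_\rho=\Eb_{st}(X;u,v)_{\rho'} $$
in each of the following cases.
\begin{enumerate}
\item $X$ is a local complete intersection, and $\rho,\rho'$ are polarized.
\item $X$ is arbitrary, $\rho,\rho'$ are polarized, and the Jacobian ideal of $X$ becomes invertible on $Y$ and on $Y'$.
\item $X$ is arbitrary, and $\rho'$ factors through $\rho$.
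\end{enumerate}
\end{thm}

There is no restriction on the dimension, the residue characteristic or the ramification of $\O$. For $\O=K=\C$, any two log resolutions are dominated by a third, so (3) recovers Batyrev's theorem (\cite{Batyrev}, Theorem 3.4) in the projective case.

Let us compare this with earlier work. Batyrev used the motivic integration of Kontsevich and Denef--Loeser \cite{DL}. Ito \cite{Ito} gave a proof by $p$-adic integration and $p$-adic Hodge theory, and Veys \cite{Veys} gave one by weak factorization. Point counting recovers only the Hodge numbers of the generic fiber, and those of the special fiber can be larger. Motivic integration and weak factorization introduce auxiliary varieties, namely pieces of jet schemes or centers of blow-ups. These need not have good reduction, so $\Eb$ is not defined on them.

Over a field of characteristic $p$, de Fernex and Mere asked whether $K$-equivalent varieties have equal Hodge numbers. Annala, Satriano and Sundbo \cite{ASS} proved this assuming resolution of singularities, by extending the Hodge polynomial to the Grothendieck ring of varieties. They also treated birational Calabi--Yau varieties of dimension at most four unconditionally. Very recently, resolution and weak factorization over perfect fields have been announced (see the accounts in \cite{Report} and \cite{Zhang}). Granting these, the case $\O=K$ follows for all log resolutions. Our proof does not use them. They also do not address mixed characteristic, where factorizations over $K$ already exist and the difficulty is the reduction of their centers.

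The new ingredient is a comparison which uses no auxiliary varieties. Instead of passing to a common refinement of $Y$ and $Y'$, we show that each of them filters an open part of the jet scheme of the singular variety $X$. The graded pieces are built from the strata by affine and torus bundles (\S 3). The remaining part has large codimension, and we show that it can be ignored although $\Eb$ is not defined on it (\S 4). The outcome, Theorem \ref{General}, applies to invariants defined only on the strata, so it strengthens Batyrev's theorem also over $\C$.

Several ideas are borrowed. An ample exceptional divisor is used to filter contact loci in smooth complex varieties in \cite{BBLN}. The linearization of jet equations follows \cite{DL} and \cite{EM}. The use of Bondarko's weight structures to count Hodge numbers in characteristic $p$ is taken from \cite{ASS}, which builds on work of Annala and Pstr\c{a}gowski. Lemma \ref{Factor} is in the spirit of \cite{BS}.

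\section{Stringy Hodge numbers modulo $p$}

In this section we state the general form of the theorem and some consequences.

Let $\cS$ be a finite set of smooth projective $K$-schemes, each of pure dimension. Let $\cA(\cS)$ be the additive category of finite sums of symbols $T\tw j$ with $T\in\cS$ and $j\in\Z$, where
$$ \Hom(T\tw i,T'\tw j)=\CH^{\dim T'+j-i}(T\times T'). $$
Chow groups have integer coefficients, and morphisms are composed as correspondences.

\begin{defn}
A {\it realization} of $\cS$ is a contravariant additive functor $H$ from $\cA(\cS)$ to the modules of finite length over some ring, such that $H(T\tw j)=0$ for $j>0$. We put
$$ P_H(T):=\sum_{j\ge0}\length H(T\tw{-j})\,q^j\ \in\Z[[q]]. $$
\end{defn}

\begin{thm}\label{General}
Let $\rho,\rho'$ be log resolutions of $X$, not necessarily good, which satisfy one of the conditions {\rm(1)--(3)} of Theorem \ref{Main}. Let $H$ be a realization of a finite set containing their nonempty strata. Then
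\begin{equation}\label{Formula}
\sum_{J\subset I}P_H(D_J)\prod_{j\in J}\left(\frac{q-1}{q^{a_j+1}-1}-1\right)
\end{equation}
is the same for $\rho$ and $\rho'$.
\end{thm}

We regard \eqref{Formula} as a power series in a root of $q$. Empty strata contribute zero.

\begin{ex}\label{Hodge}
Suppose that all $T\in\cS$ have good reduction, and choose models. Specialization of Chow groups commutes with flat pullback, proper pushforward and intersection products (\cite{Fulton}, \S 20.3). Hence it respects composition of correspondences. Over the perfect field $\kappa$, Chow correspondences act functorially on Hodge cohomology \cite{CR}. So for each $k\in\Z$ we obtain a realization
$$ H_k(T\tw j):=H^{-j}(\overline T,\Omega^{k-j}). $$
For two models of one $T$, the diagonal specializes to mutually inverse correspondences. Thus $\Eb(T;u,v)$ is independent of the model. Moreover
$$ \Eb(T;u,v)=\sum_k(-u)^k\,P_{H_k}(T)\big|_{q=uv}. $$
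Therefore Theorem \ref{General} implies Theorem \ref{Main}.
\end{ex}

\begin{cor}
Let $X$ be a projective log-terminal local complete intersection which is $\Q$-factorial, for instance one whose singular locus has codimension at least four. Then $\Eb_{st}(X;u,v)_\rho$ is independent of the good log resolution $\rho$.
\end{cor}

\begin{proof}
Every log resolution is polarized, so (1) applies. A local complete intersection which is regular in codimension three is locally factorial (\cite{SGA2}, XI, 3.14).
\end{proof}

When this function is a polynomial, its coefficients, with signs $(-1)^{a+b}$, define the {\it stringy Hodge numbers of $X$ modulo $p$}.

\begin{cor}
Let $K$ be a $p$-adic field, and let $X,X'$ be smooth projective varieties over $K$ with good reduction. Suppose that there are good log resolutions $Z\to X$ and $Z\to X'$ with $K_{Z/X}=K_{Z/X'}$. Then the special fibers of any smooth projective models of $X$ and $X'$ have the same Hodge numbers.
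\end{cor}

\begin{proof}
Both exceptional loci are the support of $K_{Z/X}$, so the two resolutions give the same function. By (3), it equals both $\Eb(X;u,v)$ and $\Eb(X';u,v)$.
\end{proof}

The two special fibers are not assumed to be birational here.

\section{Jets}

\subsection{Setup}\label{Setup}

Let $B$ be a normal projective variety of dimension $n$, and $\pi\colon Y\to B$ a birational morphism from a smooth projective variety. Let $D=\bigcup_{i\in I}D_i$ be a simple normal crossing divisor on $Y$. Let $A=\sum A_iD_i$ be an effective divisor such that $-A$ is $\pi$-ample.

After replacing $A$ by a multiple, we may assume that $-A$ is $\pi$-very ample. Then $\fa:=\pi_*\O_Y(-A)$ is an ideal of $\O_B$ with $\fa\O_Y=\O_Y(-A)$, and $\pi$ is an isomorphism outside the zero locus of $\fa$. Let $\Jac_B$ be the $n$-th Fitting ideal of $\Omega_B$, and $\Jac_\pi$ the $0$-th Fitting ideal of $\Omega_{Y/B}$. The zero loci of $\Jac_B\O_Y$ and $\Jac_\pi$ lie in $D$.

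For a $K$-scheme $V$, let $J_l(V)$ be the scheme with $J_l(V)(R)=V(R[t]/t^l)$. An {\it arc} is a point with values in $k[[t]]$ for a field $k\supset K$. For $\nu\in\N^I$ put $|\nu|=\sum\nu_i$ and $A(\nu)=\sum A_i\nu_i$. For $l>\max\nu_i$, let $C_\nu\subset J_l(Y)$ be the locally closed subscheme where $\ord D_i=\nu_i$ for all $i$.

We use two standard facts on jets of a smooth variety (see \cite{EM}, \S 5 for the second).
\begin{enumerate}
\item[(J1)] Let $J=\{i\mid\nu_i>0\}$ and $D_J^\circ=D_J\setminus\bigcup_{i\notin J}D_i$. If $C_\nu$ is nonempty, it is smooth of pure dimension $nl-|\nu|$. It is a Zariski locally trivial bundle of affine spaces over a $\mathbb G_m^J$-torsor over $D_J^\circ$. This is seen in \'etale coordinates adapted to $D$; the torsor records the leading coefficients.
\item[(J2)] Let $\fc\subset\O_Y$ be a nonzero ideal. The codimension of $\{\ord\fc>\beta\}$ in $J_l(Y)$ is independent of $l>\beta$, and it tends to infinity with $\beta$.
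\end{enumerate}

\subsection{Lifting jets}

It is essential that the next proposition concerns all jets of $B$, including those which do not extend to arcs.

\begin{prop}\label{Fiber}
Fix $\beta\in\N$ and a finite set $\Sigma\subset\N^I$ on which $A(\nu)\le\beta$. For all sufficiently large $l$ the following hold.
\begin{enumerate}
\item For each $\alpha\le\beta$ there is a morphism
$$ \lambda_\alpha\colon\{x\in J_{2l}(B)\mid\ord_x\fa=\alpha\}\longrightarrow J_l(Y) $$
such that $\pi(\lambda_\alpha(x))\equiv x\pmod{t^l}$.
\item Let $\nu\in\Sigma$. Suppose that $\ord\Jac_\pi-\ord\Jac_B$ has a constant value $\varepsilon$ on the arcs of $Y$ with contact orders $\nu$. Then
$$ T_\nu:=\lambda_{A(\nu)}^{-1}(C_\nu)\longrightarrow C_\nu $$
is a Zariski locally trivial bundle with fiber $\A^{nl-\varepsilon}$.
\end{enumerate}
\end{prop}

\begin{proof}
We work on a finite affine cover of $B$. So let $B\subset\A^N$ be defined by $F=(F_1,\dots,F_r)$, and let the polynomials $g_0,\dots,g_s$ generate $\fa$. They embed $Y$ in $\A^N\times\PP^s$ as a closed subscheme. Choose $d\ge1$ such that $Y$ is defined by equations $G(x,y)$, homogeneous in $y$ of degree at most $d$.

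On arcs with contact orders in $\Sigma$, the orders of $\Jac_B$ and $\Jac_\pi$ are bounded by some number $b$. We take $l$ larger than $d\beta$, than $\beta+b$, and than all entries of all $\nu\in\Sigma$.

(1) The source is the subscheme where $g(x)=(g_0(x),\dots,g_s(x))$ is divisible by $t^\alpha$ and $g(x)/t^\alpha$ is unimodular. This vector is defined modulo $t^{2l-\alpha}$. Each polynomial $G(x,g(x))$ vanishes on $B$, so
$$ G(x,g(x)/t^\alpha)\equiv0\pmod{t^{2l-d\alpha}}. $$
As $2l-d\alpha\ge l$, the pair $(x,[g(x)/t^\alpha])$ defines a point $\lambda_\alpha(x)$ of $J_l(Y)$. Another system of generators of $\fa$ is obtained by multiplying $g$ by a matrix of regular functions, and it gives the same point. Hence these morphisms glue.

(2) Put $\alpha=A(\nu)$. Let $\Spec R\subset C_\nu$ be an affine open set over which the universal jet lies in one chart, say $y_0\ne0$. Since $Y$ is smooth, the jet lifts to $\gamma=(\xi,\eta)\in Y(R[[t]])$. Here $g_i(\xi)=\eta_i\,g_0(\xi)$, and $g_0(\xi)$ is $t^\alpha$ times a unit.

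A point of $T_\nu$ over $\Spec R$ is $x=\xi+\delta$, where $\delta$ is divisible by $t^l$ and taken modulo $t^{2l}$, such that
$$ F(x)\equiv0\pmod{t^{2l}},\qquad g_i(x)\equiv\eta_i\,g_0(x)\pmod{t^{l+\alpha}}. $$
Terms quadratic in $\delta$ vanish modulo $t^{2l}$. So these conditions are linear:
\begin{equation}\label{Linear}
dF(\delta)\equiv0\pmod{t^{2l}},\qquad (dg_i-\eta_i\,dg_0)(\delta)\equiv0\pmod{t^{l+\alpha}},
\end{equation}
with derivatives taken at $\xi$. Thus $T_\nu$ is the kernel of a map of vector bundles on the reduced scheme $\Spec R$. It suffices to show that every fiber has dimension $nl-\varepsilon$.

Replace $R$ by a residue field $k$, and put $\Lambda=k[[t]]$, $j=\ord_\xi\Jac_B$ and $j'=\ord_\gamma\Jac_\pi$. The kernel $\Theta$ of $dF\colon\Lambda^N\to\Lambda^r$ is a direct summand of rank $n$. Choose a complement $\Theta'$ and write $\delta=\delta_1+\delta_2$ accordingly.

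The first condition in \eqref{Linear} involves only $\delta_2$. The exponents of the elementary divisors of $dF|_{\Theta'}$ add up to $j$. So the solutions $\delta_2$ modulo $t^{2l}$ form a space of dimension $j$, and they are divisible by $t^{2l-j}$. Since $2l-j\ge l+\alpha$, they are divisible by $t^l$ and do not affect the second condition.

The tangent module $T_\gamma Y$ is a direct summand of $\Lambda^N\oplus\Lambda^s$. After inverting $t$, the map $d\pi$ identifies it with $\Theta$. The vector corresponding to $\delta_1$ is
$$ \Big(\delta_1,\ \big((dg_i-\eta_i\,dg_0)(\delta_1)/g_0(\xi)\big)_i\Big). $$
Hence the conditions on $\delta_1$ say exactly that $\delta_1\in t^l\,d\pi(T_\gamma Y)$. The module $d\pi(T_\gamma Y)$ has colength $j'\le l$ in $\Theta$. So these $\delta_1$ form a space of dimension $nl-j'$ modulo $t^{2l}$. The total dimension is $nl-j'+j=nl-\varepsilon$.
\end{proof}

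The orders $j$ and $j'$ may both jump along $C_\nu$. Only their difference has to be constant, so $C_\nu$ need not be subdivided.

\section{Integral motives}

\subsection{Setup}

Let $\DM(K)$ be Voevodsky's category of motives with integer coefficients and with the Tate twist inverted. Write $M(V)$ for the motive of a smooth $V$, and $N\tw j:=N(j)[2j]$. We use Zariski descent, homotopy invariance and the following facts. All of them hold over a perfect field without resolution of singularities.
\begin{enumerate}
\item[(M1)] For a smooth divisor $Z$ in a smooth $V$ there is a distinguished triangle $M(Z)\tw1[-1]\to M(V\setminus Z)\to M(V)$ (see \cite{MVW}).
\item[(M2)] Let $V$ be smooth, and let $T$ be smooth projective of pure dimension $e$. Put $s=e+j-i$. Then
$$ \Hom(M(V)\tw i,M(T)\tw j[m])=H^{2s+m}(V\times T,\Z(s)). $$
This group vanishes if $m>0$ or $s<0$. For $m=0$ it is $\CH^s(V\times T)$, and $T\tw j\mapsto M(T)\tw j$ embeds $\cA(\cS)$ as a full subcategory (see \cite{BV}, \cite{MVW}).
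\item[(M3)] For $f\colon V\to\Spec K$ separated of finite type, let $h_c(V)$ be the motive of the motivic spectrum $f_!\mathbf 1$. For $Z\subset V$ closed there is a distinguished triangle $h_c(V\setminus Z)\to h_c(V)\to h_c(Z)$. If $V$ is smooth of pure dimension $d$, then $h_c(V)\cong M(V)\tw{-d}$ (see \cite{CD}, \S 2.4).
\end{enumerate}

Let $\cD^c$ be the thick subcategory generated by the $M(V)\tw j$ with $V$ smooth and $j\ge c$. Stratifying by smooth subschemes, we get from (M3)
\begin{equation}\label{Small}
\dim V\le d\quad\Longrightarrow\quad h_c(V)\in\cD^{-d}.
\end{equation}

Fix a set $\cS$ as in \S 2, whose members have dimension at most $n$, and a realization $H$ of it. Let $\cT\subset\DM(K)$ be the thick subcategory generated by $\cA(\cS)$. By (M2) there are no morphisms of positive degree between objects of $\cA(\cS)$. Hence $\cT$ has a bounded weight structure whose heart is the idempotent completion of $\cA(\cS)$ (\cite{Bondarko1}, 4.3.2 and 5.2.2).

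By \cite{Bondarko2}, Theorem 2.1.2, there is then a cohomological functor $\cH$ on $\cT$ with $\cH(P)=H(P)$ and $\cH(P[i])=0$ for $P\in\cA(\cS)$ and $i\ne0$. For $R\in\cT$ put
$$ P_H(R):=\sum_{i,j}(-1)^i\length\cH(R\tw{-j}[i])\,q^j\ \in\Z((q)). $$
This is additive in distinguished triangles. It satisfies $P_H(R\tw1)=qP_H(R)$, and $P_H(M(T))=P_H(T)$ for $T\in\cS$.

\subsection{Ignoring motives of large codimension}

Let $\cT^c_{[a,b]}$ be the class of iterated extensions of objects $M(T)\tw j[i]$ with $T\in\cS$, $j\ge c$ and $a\le i\le b$. We omit $c$ when $j$ is unrestricted. By the definition of a realization,
\begin{equation}\label{Vanish}
P_H(Q)\in q^c\Z[[q]]\quad\text{if $Q$ is a direct summand of an object of }\cT^c_{[a,b]}.
\end{equation}

By (M2), an extension with subobject in $\cA(\cS)[b]$ and quotient in $\cA(\cS)[i]$ splits when $i\le b$. So the factors of any $Q\in\cT_{[a,b]}$ can be reordered to give a distinguished triangle
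\begin{equation}\label{Top}
Q'\to Q\to P[b],\qquad Q'\in\cT_{[a,b-1]},\quad P\in\cA(\cS).
\end{equation}

\begin{lem}\label{Factor}
Let $N\in\cD^c$ and $Q\in\cT_{[a,b]}$. Then every morphism $f\colon N\to Q$ factors through an object of $\cT^{\,c-n(b-a+1)}_{[a,b]}$.
\end{lem}

\begin{proof}
We use induction on $b-a+1$. If this is zero, then $Q=0$. Otherwise take \eqref{Top} and write $P=P_0\oplus P_1$, where $P_0$ collects the summands $M(T)\tw j$ with $j<c-n$. By (M2), the component $N\to P_0[b]$ is zero.

Let $N'$ be the fiber of the component $N\to P_1[b]$. Then $N'\in\cD^{c-n}$, and $N'\to Q$ lifts to $Q'$. By induction, $N'\to Q$ factors through some $G'\in\cT^{\,c-n(b-a+1)}_{[a,b-1]}$. Let $G$ be the homotopy pushout of $G'\leftarrow N'\to N$. Then $f$ factors through $G$, and there is a distinguished triangle $G'\to G\to P_1[b]$.
\end{proof}

\begin{prop}\label{Compare}
Let $R,R'\in\cT_{[-n,0]}$, and let $W$ be any object of $\DM(K)$. Suppose that there are morphisms $W\to R$ and $W\to R'$ with cones in $\cD^c$. Then
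$$ P_H(R)-P_H(R')\in q^{\,c-n(2n+3)}\,\Z[[q]]. $$
\end{prop}

\begin{proof}
Let $N\in\cD^c$ be the fiber of $W\to R$, and put $c_1=c-n(n+1)$. By Lemma \ref{Factor}, the composite $N\to W\to R'$ factors through some $G\in\cT^{c_1}_{[-n,0]}$. Let $W_1$ be the homotopy pushout of $G\leftarrow N\to W$. Then $W\to R'$ factors through $W_1$. There is a distinguished triangle $G\to W_1\to R$, so $W_1\in\cT_{[-n,0]}$.

The cone of $W\to W_1$ is that of $N\to G$, and it lies in $\cD^{c_1}$. Hence the cone $Q$ of $W_1\to R'$ lies both in $\cD^{c_1}$ and in $\cT_{[-n,1]}$. Applying Lemma \ref{Factor} to the identity of $Q$, we see that $Q$ is a direct summand of an object of $\cT^{\,c_1-n(n+2)}_{[-n,1]}$. Since
$$ P_H(R')-P_H(R)=P_H(G)+P_H(Q), $$
the claim follows from \eqref{Vanish}.
\end{proof}

\section{Conclusion --- jets, motives and the stringy formula}

We now combine \S 3 and \S 4. Fix a normal projective variety $B$ of dimension $n$, nonzero ideals $\fb_1,\dots,\fb_k\subset\O_B$, and rational numbers $c_1,\dots,c_k$. We allow $k=0$.

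\begin{defn}
Let $\pi\colon Y\to B$, $D$ and $A$ be as in \S\ref{Setup}, and let $a_i>-1$ $(i\in I)$ be rational numbers. We call these data {\it admissible} if the following hold.
\begin{enumerate}
\item[(a)] Each $\fb_j\O_Y$ is invertible, and $D$ is the union of the support of $A$ and the zero loci of these ideals.
\item[(b)] On all arcs of $Y$ not contained in $D$,
$$ \ord\Jac_\pi-\ord\Jac_B+\sum_jc_j\ord\fb_j=\sum_ia_i\ord D_i. $$
\end{enumerate}
\end{defn}

\begin{prop}\label{Core}
Let two admissible data over $B$ be given, and let $H$ be a realization of a finite set containing the nonempty strata $D_J$ of both. Then \eqref{Formula} is the same for both.
\end{prop}

\begin{proof}
We may take $\cS$ to be the set of these strata. We mark the second data with primes.

\medskip\noindent{\bf Step 1.} We expand \eqref{Formula}. Let $\nu\in\N^I$ have support $J$. By (J1), $M(C_\nu)$ is the motive of a $\mathbb G_m^J$-torsor over $D_J^\circ$, and it does not depend on $l$. A $\mathbb G_m$-torsor is the complement of the zero section of a line bundle.

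Apply (M1) to these zero sections, and then to the divisors $D_i\cap D_J$ with $i\notin J$. This exhibits $M(C_\nu)$ as an iterated extension of objects $M(D_L)\tw i[-i]$ with $L\supset J$ and $0\le i\le|L|\le n$. Hence $M(C_\nu)\in\cT_{[-n,0]}$, and
$$ P_H(M(C_\nu))=(1-q)^{|J|}\sum_{L\supset J}(-q)^{|L\setminus J|}P_H(D_L). $$

Put $\mu(\nu)=\sum(a_i+1)\nu_i$. Since $a_i>-1$, the following sum converges $q$-adically:
$$ \sum_\nu P_H(M(C_\nu))\,q^{\mu(\nu)}
=\sum_{L\subset I}P_H(D_L)\prod_{i\in L}\left(\frac{(1-q)q^{a_i+1}}{1-q^{a_i+1}}-q\right). $$
The factor in parentheses equals $\frac{q-1}{q^{a_i+1}-1}-1$, so this sum is \eqref{Formula}.

By (a), the orders of $\fb_1,\dots,\fb_k$ along an arc with contact orders $\nu$ form a vector $e(\nu)\in\N^k$ which depends only on $\nu$. It suffices to prove, for each $e\in\N^k$, that
$$ Z_e:=\sum_{e(\nu)=e}P_H(M(C_\nu))\,q^{\mu(\nu)} $$
equals $Z'_e$. Fix $e$ and put $w=\sum c_je_j$.

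\medskip\noindent{\bf Step 2.} We express a truncation of $Z_e$ through jets of $B$. For $\beta\in\N$, let $\Sigma_\beta$ be the set of $\nu$ with $e(\nu)=e$, $A(\nu)\le\beta$ and $C_\nu\ne\emptyset$. It is finite by (a). Choose $l$ larger than $\beta$ and all $e_j$, and so large that Proposition \ref{Fiber} applies to both data. Put
$$ U:=\{x\in J_{2l}(B)\mid\ord_x\fb_j=e_j\text{ for all }j,\ \ \ord_x\fa\le\beta\}. $$

These conditions depend only on $x$ modulo $t^l$. Together with (a), this shows that $U$ is the disjoint union of the $T_\nu$ with $\nu\in\Sigma_\beta$. The function $\ord\fa$ is upper semicontinuous on $U$. On its level sets, so are the functions $\ord D_i\circ\lambda_\alpha$. Thus the $T_\nu$, suitably ordered, are the successive differences of a chain of open subsets of $U$.

By (b), Proposition \ref{Fiber} applies with $\varepsilon=\sum a_i\nu_i-w$. So $T_\nu$ is smooth of pure dimension $2nl-\mu(\nu)+w$, and $M(T_\nu)\cong M(C_\nu)$. By (M3), the object $R_\beta:=h_c(U)\tw{2nl}$ is an iterated extension of the $M(C_\nu)\tw{\mu(\nu)-w}$. Hence $R_\beta\in\cT_{[-n,0]}$, and
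\begin{equation}\label{Limit}
\lim_{\beta\to\infty}q^wP_H(R_\beta)=Z_e.
\end{equation}
Define $U'$ and $R'_\beta$ in the same way from $\fa'$, with the same $\beta$ and $l$.

\medskip\noindent{\bf Step 3.} We compare $R_\beta$ and $R'_\beta$. Let $\theta(\beta)$ be the codimension of $\{\ord(\fa'\O_Y)>\beta\}$ in $J_l(Y)$. It tends to infinity by (J2). Choose $0<\sigma\le1$ with $a_i\ge\sigma-1$ for all $i$.

The set $T_\nu\setminus U'$ is the preimage of $C_\nu\cap\{\ord(\fa'\O_Y)>\beta\}$. If this intersection is nonempty, its codimension $z$ in $J_l(Y)$ is at least $|\nu|$ and at least $\theta(\beta)$. So $z+\sum a_i\nu_i\ge\sigma z\ge\sigma\theta(\beta)$, and
$$ \dim(T_\nu\setminus U')=2nl-z-\sum a_i\nu_i+w\le2nl-\sigma\theta(\beta)+w. $$
The analogous bound holds for $U'\setminus U$.

The scheme $U\cap U'$ is open in $U$ and in $U'$. By (M3) and \eqref{Small}, the object $W=h_c(U\cap U')\tw{2nl}$ maps to $R_\beta$ and to $R'_\beta$ with cones in $\cD^{c(\beta)}$, where $c(\beta)\to\infty$. By Proposition \ref{Compare}, $P_H(R_\beta)-P_H(R'_\beta)$ tends to zero. Now \eqref{Limit} gives $Z_e=Z'_e$.
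\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorems \ref{General} and \ref{Main}]
By Example \ref{Hodge} and Proposition \ref{Core}, it is enough to choose $B$, $\fb_j$ and $c_j$ so that both resolutions, with their exceptional divisors and discrepancies, give admissible data.

Let $n=\dim X$, and choose $r\ge1$ such that $rK_X$ is Cartier. The image of $(\Omega^n_X)^{\otimes r}\to\O_X(rK_X)$ is $\fn\cdot\O_X(rK_X)$ for an ideal $\fn$, which is trivial on the smooth locus. Computing the image of $\rho^*(\Omega^n_X)^{\otimes r}$ in $\O_Y(rK_Y)$ in two ways, we obtain
\begin{equation}\label{Nash}
\Jac_\rho^{\,r}=\fn\cdot\O_Y\Big(-r\sum a_iD_i\Big).
\end{equation}
Note also that if $\rho$ is polarized by $A$, then the support of $A$ is all of $\Exc(\rho)$, by \S\ref{Setup}.

\medskip\noindent{\bf Case (1).} Take $B=X$ and $k=0$. Condition (a) is clear. For a local complete intersection we may take $r=1$, and then $\fn=\Jac_X$ (\cite{EM}, \S 9). So \eqref{Nash} gives (b).

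\medskip\noindent{\bf Case (2).} Take $B=X$, $(\fb_1,c_1)=(\Jac_X,1)$ and $(\fb_2,c_2)=(\fn,-1/r)$. Again \eqref{Nash} gives (b). For (a) we must show that $\fn\O_Y$ is invertible.

The sheaf $\rho^*\Omega_X$ has rank $n$, and its $n$-th Fitting ideal is invertible by assumption. Therefore its quotient by torsion is locally free (\cite{Lipman}, Lemma 1). This quotient is the image of $\rho^*\Omega_X$ in $\Omega_Y$, so $\Jac_\rho$ is locally generated by one determinant. By \eqref{Nash}, $\fn\O_Y$ is invertible. The same applies to $\rho'$.

\medskip\noindent{\bf Case (3).} Write $\rho'=\rho\circ\tau$. Take $B=Y$, $\fb_i=\O_Y(-D_i)$ and $c_i=a_i$. The identity of $Y$, with $A=0$, is admissible.

Since $Y$ is smooth, there is an effective $\tau$-exceptional divisor $A'$ such that $-A'$ is $\tau$-ample (\cite{KM}, Lemma 2.62). Condition (a) for $\tau$ follows from $\Exc(\rho')=\Exc(\tau)\cup\tau^{-1}(\Exc(\rho))$. Condition (b) is the equality $K_{Y'/Y}+\tau^*K_{Y/X}=K_{Y'/X}$.
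\end{proof}

\begin{rem}
We expect Theorem \ref{Main} to hold for any two good log resolutions, but we have not proved this. Without a polarization, the lifting map $\lambda_\alpha$ is not available. If $X$ is not a local complete intersection and its Jacobian ideal does not become invertible, the fiber dimension in Proposition \ref{Fiber} can jump along $C_\nu$. In either case our method would have to subdivide the strata, and the new pieces need not have good reduction.
\end{rem}

\end{document}
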